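\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newcommand{\wcc}{w_{\mathrm{cc}}}
\newcommand{\csp}{\textsc{3-CSP}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{Faster Algorithms for Vertex Integrity and Component Order\\
Connectivity via Sparse Constraint Satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a vertex-weighted graph $G$ with $n$ vertices and $m$ edges, \textsc{Weighted Vertex Integrity} (wVI) asks for a vertex set $X$ whose weight, added to that of a heaviest component of $G-X$, is at most $p$. In \textsc{Weighted Component Order Connectivity} (wCOC), these two weights are bounded separately, by $k$ and $\ell$. Drange, Dregi, and van 't Hof solved the problems in time $2^{O(p\log p)}n$ and $2^{O(k\log\ell)}n$, and asked for single-exponential algorithms. We show that:
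\begin{enumerate}[(1)]
\item wVI can be solved in time $2^{O(p\sqrt{\log p})}+O(p(n+m))$;
\item wCOC can be solved in time $(2+\ell/k)^{O(k)}\,\ell^{O(k/\sqrt{\log k})}+O(n+m)$;
\item wCOC reduces in single-exponential time to constraint satisfaction with $O(k)$ constraints of arity at most three and domain size $\ell+1$;
\item conversely, $q$ such constraints with domain size $d$ reduce to the unweighted problems with $k=O(q)$ and $\ell=O(d^5)$, and with $p=O(q+d^5)$.
\end{enumerate}
Results (1) and (2) combine (3) with a recent subexponential algorithm for sparse constraint satisfaction. By (3) and (4), further progress on the graph problems amounts to progress on sparse constraint satisfaction, up to a polynomial change in the domain size. In particular, an exponent $o(p\sqrt{\log p})$ in (1) would give a deterministic simulation of nondeterministic time $t$ in time $2^{o(t/\sqrt{\log t})}$.
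\end{abstract}

\section{Introduction}

A network is vulnerable if the loss of a few nodes leaves only small connected pieces. Vertex integrity and component order connectivity are two ways of measuring this. The first adds the number of lost nodes to the size of the largest remaining piece, while the second keeps the two quantities apart.

Vertex integrity goes back to Barefoot, Entringer, and Swart~\cite{BES}. Deciding whether it is at most $p$ is NP-complete~\cite{CEF}, and Fellows and Stueckle~\cite{FS} gave an $O(p^{3p}n)$-time algorithm. Drange, Dregi, and van 't Hof~\cite{DDH} improved this to $O(p^{p+1}n)$, allowing vertex weights, and found a kernel with $p^3$ vertices. Later work produced smaller kernels~\cite{CFNSZ} and algorithms for structural parameters~\cite{GHKMOO,HLVY}. Algorithms that use vertex integrity as a parameter usually begin by calling the algorithm of Drange et al.; see, for example,~\cite{GHKKO}.

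For component order connectivity, with deletion budget $k$ and component bound $\ell$, Drange et al.~\cite{DDH} obtained the running time $2^{O(k\log\ell)}n$. They proved it optimal under the Exponential Time Hypothesis (ETH), by a reduction from $k\times k$ \textsc{Clique} in which $\ell$ is polynomially larger than $k$. They left open whether the running times $2^{O(k+\ell)}n^{O(1)}$ and $2^{O(p)}n^{O(1)}$ can be achieved.

Two preprints from October 2026 give subexponential algorithms for 3-SAT, refuting the ETH~\cite{OpenAI,Claude}. These algorithms extend to sparse constraint satisfaction problems, in a form stated by Koana, Kumabe, and Nederlof~\cite{KKN}. Kundu et al.~\cite{KPSXZ} transferred the speed-up to $d$-\textsc{Hitting Set} for fixed $d$, which covers unweighted component order connectivity for fixed $\ell$. Their constants depend on $d$, so this gives no bound for vertex integrity, where $\ell$ can be as large as $p$.

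\medskip
\noindent{\bf Our Contribution.}
We relate both problems to \csp, the satisfiability problem for constraints of arity at most three over a domain of arbitrary size. In Section~\ref{s-vi}, we first reduce \csp{} to \textsc{Vertex Integrity}. We then give a reduction in the opposite direction and deduce a $2^{O(p\sqrt{\log p})}$ bound for the weighted problem.

The main step is a structural result about vertex cuts. Let $Y$ be a known set of at most $k+1$ vertices and $X$ an unknown set of at most $k$ vertices. With $O(k)$ guessed bits, we can cut the graph into pieces each of which touches at most \emph{two} of the components of $G-X$ that meet $Y$. It then remains to decide how each piece divides its weight between these two components, and this takes only $O(k)$ constraints.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & Drange et al.~\cite{DDH} & this paper\\
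\hline
wVI & $2^{O(p\log p)}$ & $2^{O(p\sqrt{\log p})}$\\
wCOC & $2^{O(k\log\ell)}$ & $(2+\ell/k)^{O(k)}\,\ell^{O(k/\sqrt{\log k})}$\\
wCOC, $\ell\le k$ & $2^{O(k\log\ell)}$ & $2^{O(k+k\log\ell/\sqrt{\log k})}$\\
wCOC, $\ell\le 2^{\sqrt{\log k}}$ & $2^{O(k\log\ell)}$ & $2^{O(k)}$\\
\hline
\end{tabular}
\caption{Parameter dependence of the running times. All algorithms are deterministic and all hidden constants are absolute.}
\label{t-results}
\end{table}

Section~\ref{s-coc} gives the two-parameter bounds of Table~\ref{t-results}. It also shows that running times transfer between the graph problems and \csp{} in both directions, down to single-exponential time. We do not settle the two questions of Drange et al., but we reduce them to and from a corresponding question about \csp.

The bounds in Table~\ref{t-results} use the recent preprints through Theorem~\ref{t-black} below; the reductions do not use them. Our proofs build on iterative compression~\cite{RSV}, on the branching procedure for important separators~\cite{Marx,CLL}, and on the uncrossing of isolating cuts~\cite{DJPSY}. Enforcing consistency by tight numerical capacities, as we do in the hardness proof, is familiar from orientation problems~\cite{Szeider}.

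\section{Preliminaries}

Graphs are simple and undirected unless stated otherwise, and logarithms are binary. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and let $N[A]=A\cup N(A)$. Two sets $A,A'$ \emph{touch} if $A\cap N[A']\ne\emptyset$. For $w:V(G)\to\{0,1,\ldots\}$, we write $w(A)$ for the total weight of $A$ and $\wcc(G)$ for the largest weight of a component of $G$. Arithmetic on weights has unit cost. We study three problems.

\medskip
\textsc{Weighted Vertex Integrity} (wVI)\\
\indent\emph{Instance:} A weighted graph $(G,w)$ and an integer $p$.\\
\indent\emph{Question:} Does some $X\subseteq V(G)$ satisfy $w(X)+\wcc(G-X)\le p$?

\medskip
\textsc{Weighted Component Order Connectivity} (wCOC)\\
\indent\emph{Instance:} A weighted graph $(G,w)$ and integers $k,\ell$.\\
\indent\emph{Question:} Does some $X\subseteq V(G)$ satisfy $w(X)\le k$ and $\wcc(G-X)\le\ell$?

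\medskip
\csp\\
\indent\emph{Instance:} Variables with domain $\{0,\ldots,d-1\}$, where $d\ge2$, and $q$ constraints.\\
\indent\emph{Question:} Does some assignment satisfy every constraint?

\medskip\noindent
Here a constraint is a list of allowed assignments to one, two, or three variables. We may assume that no list is empty and that every variable occurs in a constraint. The unit-weight versions of wVI and wCOC are VI and COC.

The following result of~\cite{OpenAI,Claude} is stated in this form in \cite[Theorem~2.2]{KKN}.

\begin{theorem}[\cite{OpenAI,Claude,KKN}]\label{t-black}
Consider $\nu\ge2$ Boolean variables and constraints $f_j:\{0,1\}^{S_j}\to\{0,1\}$ with $|S_j|\le\nu^{9/10}$ and $\sum_j|S_j|=O(\nu)$. If every $f_j$ can be evaluated in time $\nu^{O(1)}$, then satisfiability can be decided deterministically in time $2^{O(\nu/\sqrt{\log\nu})}$ and space $\nu^{O(1)}$.
\end{theorem}

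\begin{lemma}\label{l-csp}
Instances of \csp{} with at most $q$ constraints and $d\le q^2$ can be solved in time $2^{O(q\log d/\sqrt{\log q})}$ and polynomial space.
\end{lemma}
\begin{proof}
Encode each of the at most $3q$ variables by $b=\lceil\log d\rceil$ bits, and pad to $\nu=3qb$ Boolean variables. Each constraint reads at most $3b$ bits, which is at most $\nu^{9/10}$ for large $q$, and is evaluated by searching a list of length at most $d^3\le\nu^6$. The total arity is at most $\nu$, so Theorem~\ref{t-black} applies.
\end{proof}

For $T\subseteq B\subseteq V(G)$, define
\[
\lambda(T,B)=\min\{|N(A)| : T\subseteq A\subseteq B\}.
\]
This value does not decrease when $T$ grows or $B$ shrinks. The function $|N(\cdot)|$ is submodular:
\[
|N(A\cup A')|+|N(A\cap A')|\le |N(A)|+|N(A')|.
\]
Hence the union of all minimizing sets is itself a minimizing set, which we denote by $R(T,B)$. It can be computed in polynomial time by submodular minimization.

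\section{Vertex Integrity}\label{s-vi}

We begin by expressing constraints as vertex deletions. The intermediate problem concerns \emph{circulations} in a digraph, that is, integer functions on the arcs, possibly negative, with inflow equal to outflow at every node.

\begin{lemma}\label{l-flow}
From an instance of \csp{} one can construct, in time polynomial in $q+d$, a loopless digraph with at most $16q$ arcs and at most four arcs at each node, together with a non-empty set $A_e$ of integers of absolute value less than $d^5$ for each arc $e$. The instance is satisfiable if and only if there is a circulation $f$ with $f(e)\in A_e$ for all $e$.
\end{lemma}
\begin{proof}
For a variable with $j$ occurrences, give the occurrences new names $x_1,\ldots,x_j$. Add variables $y_1,\ldots,y_{j-1}$ and the $j$ constraints $y_{i-1}=x_i=y_i$, omitting $y_0$ and $y_j$. The resulting equivalent instance has at most $6q$ variables and $4q$ constraints, and every variable lies in exactly two constraints. Call these its first and its second constraint. Each variable shares a constraint with at most four others, so we can greedily choose $\gamma(x)\in\{0,\ldots,4\}$ that is injective on the variables of each constraint.

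For an assignment $t$ to the variables of a constraint $c$, let
\[
h_c(t)=\sum_{x\in c}\pm\, t_x\,d^{\gamma(x)},
\]
with sign $+$ exactly when $c$ is the first constraint of $x$. Then $|h_c(t)|<d^5$. The map $h_c$ is injective, as one sees by considering the smallest exponent at which two assignments differ.

Create nodes $c^+,c^-$ for each constraint $c$, and an arc $(c^-,c^+)$ with the set $\{h_c(t): t\text{ is allowed by }c\}$. For a variable $x$ with first constraint $c_1$ and second constraint $c_2$, create arcs $(c_1^+,c_2^+)$ and $(c_2^-,c_1^-)$, both with the set $\{a\,d^{\gamma(x)}:0\le a<d\}$. A satisfying assignment selects a value on every arc, and these values form a circulation. Conversely, given a circulation, read the value of each variable from its arc $(c_1^+,c_2^+)$. Conservation at $c^+$ and the injectivity of $h_c$ show that $c$ is satisfied.
\end{proof}

Let $k$ be the number of arcs of this digraph, let $W=d^5$, and let $\ell\ge24W+9$. We define a graph $G_\ell$ with unit weights. Each node $u$ becomes a clique $K_u$ on $\ell-3W\deg(u)$ vertices. Each arc $e=(u,v)$ with $A_e=\{a_1<\cdots<a_s\}$ becomes a \emph{chain} of $6W+1$ new vertices, arranged in the inner layers of the sequence
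\[
K_u,\ I_0,\ \{z_1\},\ I_1,\ \ldots,\ \{z_s\},\ I_s,\ K_v .
\]
Consecutive layers are completely joined. The sizes of the $I_j$ are chosen so that $3(W+a_j)$ vertices of the chain precede $z_j$ and $3(W-a_j)$ follow it. Every $I_j$ then has at least two vertices.

\begin{lemma}\label{l-gadget}
If $|X|\le k$ and $\wcc(G_\ell-X)<2\ell-24W-8$, then $X$ consists of exactly one vertex $z_j$ from each chain. Moreover, $(G_\ell,k,\ell)$ is a yes-instance of COC if and only if the \csp{} instance is satisfiable.
\end{lemma}
\begin{proof}
Call a node $u$ \emph{damaged} if $|X\cap K_u|\ge5$. If neither end of an arc is damaged, then $X$ contains a whole layer of its chain, since otherwise some component has at least $2(\ell-12W-4)$ vertices. A damaged node accounts for at least five vertices of $X$ and at most four arcs. Thus $|X|$ is at least $k$ plus the number of damaged nodes. So no node is damaged, and $X$ consists of one single-vertex layer from each chain.

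Such a set $X$ selects a value $f(e)\in A_e$ on every arc. The graph $G_\ell-X$ has one component for each node $u$, and its size is
\[
\ell+3\sum_{e\text{ leaving }u}f(e)-3\sum_{e\text{ entering }u}f(e).
\]
These sizes have average $\ell$. Hence they are all at most $\ell$ exactly when $f$ is a circulation. Since $\ell<2\ell-24W-8$, the second assertion follows from the first and Lemma~\ref{l-flow}.
\end{proof}

\begin{theorem}\label{t-vihard}
\csp{} reduces, in time polynomial in $q+d$, to VI with $p\le32q+24d^5+9$.
\end{theorem}
\begin{proof}
Take $\ell=k+24W+9$ and $p=k+\ell$, so that $p<2\ell-24W-8$. Let $G$ be the disjoint union of $G_\ell$ and $p+1$ cliques of size $\ell$. If the instance is satisfiable, then $(G,p)$ is a yes-instance by Lemma~\ref{l-gadget}.

Conversely, suppose $|X|+\wcc(G-X)\le p$. The set $X$ misses one of the added cliques, so $|X|\le k$. The first assertion of Lemma~\ref{l-gadget}, applied to $X\cap V(G_\ell)$, gives $|X|=k$. Hence $\wcc(G-X)\le\ell$, and the instance is satisfiable by the second assertion.
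\end{proof}

We turn to the algorithm. A \emph{rooted system} in $G$ consists of pairwise non-touching vertex sets $D_1,\ldots,D_r$, possibly empty, and root sets $T_i\subseteq D_i$ such that $T_i$ meets every component of $G[D_i]$. Its \emph{mass} is $M=\sum_i|N(D_i)|$. We consider procedures that know $G$ and the roots, and learn about the sets $D_i$ by asking questions of the form ``is $v\in D_i$?''. Later we will try all possible answers.

The first lemma treats a single set. It is a variant of the branching for important separators~\cite{Marx,CLL}.

\begin{lemma}\label{l-one}
Let $T\subseteq D\subseteq B\subseteq V(G)$, where $T$ meets every component of $G[D]$. Given $G$, $T$, and $B$, one can compute in polynomial time sets $T',U$ with
\[
T\subseteq T'\subseteq D\subseteq U\subseteq B\qquad\text{and}\qquad\lambda(T',U)=|N(U)|,
\]
asking at most $2|N(U)|$ questions about $D$.
\end{lemma}
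\begin{proof}
Start with $T'=T$ and $B'=B$, and let $R$ always denote $R(T',B')$. While there is a vertex $v\in N(R)\cap B'$, ask whether $v\in D$. If so, add $v$ to $T'$, and otherwise remove it from $B'$. This preserves $T'\subseteq D\subseteq B'$. Let $U$ be the final set $R$. It contains $T$, and $N(U)$ avoids $D$, so $D\subseteq U$. Also $|N(U)|=\lambda(T',B')\le\lambda(T',U)\le|N(U)|$.

A negative answer leaves $R$ unchanged. A positive answer strictly increases $\lambda(T',B')$, because no minimizing set contained $v$. So there are at most $|N(U)|$ positive answers. If a positive answer changes $R$ into $R'$, then $|N(R\cap R')|\ge|N(R)|$. Submodularity gives $|N(R\cup R')|\le|N(R')|$, and therefore $R\subseteq R'$. A vertex with a negative answer thus stays in $N(R)$ until the end, so there are at most $|N(U)|$ negative answers.
\end{proof}

Applying Lemma~\ref{l-one} to every $D_i$ gives sets $U_i$ that may overlap heavily. The next lemma shows that if their neighborhoods are nearly minimum, then the $D_i$ can enter the region of triple overlap through only a few vertices.

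\begin{lemma}\label{l-overlap}
Consider a rooted system and sets with $D_i\subseteq U_i\subseteq B_i$, where $B_j\cap N[T_i]=\emptyset$ for all $i\ne j$. Put
\[
F=\sum_i\lambda(T_i,B_i),\qquad H=\sum_i|N(U_i)|.
\]
Let $J$ be the set of vertices lying in at least three of the $U_i$, and let $Z=N(J)\cap\bigcup_iD_i$. Then
\[
|Z|\le H-F\qquad\text{and}\qquad\sum_i|N(D_i)\setminus J|\ge2F-H .
\]
\end{lemma}
\begin{proof}
Let $Q_i=U_i\setminus\bigcup_{j\ne i}N[U_j]$. Then $T_i\subseteq Q_i\subseteq B_i$, so $\sum_i|N(Q_i)|\ge F$. For a vertex $v$, let $\pi(v)$, $a(v)$, and $b(v)$ count the indices $i$ with $v\in U_i$, $v\in N(U_i)$, and $v\in N(Q_i)$, respectively. If $v\in N(Q_i)$, then $v\in N[U_i]$ and $v\notin U_j$ for all $j\ne i$. We distinguish three cases.
\begin{itemize}
\item If $\pi(v)=0$, then $b(v)\le a(v)$.
\item If $\pi(v)=1$, say $v\in U_i$, then only the index $i$ can contribute to $b(v)$. If it does, then $v\in U_i\setminus Q_i$, so $v\in N(U_j)$ for some $j\ne i$. Hence $b(v)\le\min\{1,a(v)\}$.
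\item If $\pi(v)\ge2$, then $b(v)=0$.
\end{itemize}
Thus $b(v)\le a(v)$ for every $v$. A vertex $v\in Z$ has $\pi(v)\in\{1,2\}$ and $\pi(v)+a(v)\ge3$, so the inequality is strict on $Z$. Summing over all vertices gives $|Z|\le H-F$.

Since $J\subseteq\bigcup_{j\ne i}B_j$, the set $T_i$ avoids $N[J]$. Hence $T_i\subseteq D_i\setminus N[J]\subseteq B_i$. Moreover,
\[
N(D_i\setminus N[J])\subseteq(N(D_i)\setminus J)\cup(Z\cap D_i).
\]
Summing over $i$ yields $F\le\sum_i|N(D_i)\setminus J|+|Z|$, which proves the second inequality.
\end{proof}

We can now prove the central lemma. Its bounds do not depend on the number $r$ of sets.

\begin{lemma}\label{l-two}
Given $G$ and the roots of a rooted system of mass $M$, one can compute in polynomial time, asking at most $32M$ questions, a set $S$ of at most $8M$ vertices and a list $L(v)$ of at most two indices for each vertex $v$, such that
\begin{enumerate}[(i)]
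\item if $v\in D_i$, then $i\in L(v)$;
\item every connected set $C\subseteq V(G)\setminus S$ touches at most two of the sets $D_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain a current graph, a rooted system in it, and known sets $B_i$ satisfying
\begin{equation}\label{e-inv}
T_i\subseteq D_i\subseteq B_i,\qquad B_j\cap N[T_i]=\emptyset\quad(i\ne j).
\end{equation}
Whenever we start on a new graph, $B_i$ consists of all its vertices outside $\bigcup_{j\ne i}N[T_j]$. If all roots are empty, then so are all $D_i$, and we return $S=\emptyset$ and empty lists.

Otherwise we perform a \emph{round}. Apply Lemma~\ref{l-one} to each $(T_i,D_i,B_i)$ to obtain $T_i'$ and $U_i$. Define $F,H,J,Z$ as in Lemma~\ref{l-overlap}, using the sets $T_i,B_i$ from the start of the round.

\smallskip\noindent\emph{Case 1: $F<\frac34H$.} Replace each $T_i$ by $T_i'$ and each $B_i$ by $U_i\setminus\bigcup_{j\ne i}N[T_j']$, and continue in the same graph. Condition~\eqref{e-inv} is preserved because $D_i$ does not touch $T_j'\subseteq D_j$ for $j\neq i$.

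\smallskip\noindent\emph{Case 2: $F\ge\frac34H$.} Put $S_0=\bigcup_iN(U_i)$, and put $L(v)=\{i:v\in U_i\}$ for $v\notin J$. We have $N(J)\subseteq S_0$ and $|S_0|\le H$. At most two questions per vertex of $N(J)$ determine all the sets $Z\cap D_i$. Recurse on $G'=G[J\cup Z]$ with the sets $D_i'=D_i\cap V(G')$ and the roots $Z\cap D_i$. This is a rooted system, since a path in $D_i$ from $J$ to $T_i$ first leaves $J$ at a vertex of $Z\cap D_i$. If the recursion returns $S'$, we return $S=S_0\cup S'$, and use its lists for the vertices of $J$.

\smallskip\noindent\emph{Claim 1. The output satisfies (i) and (ii).}

\smallskip\noindent
We use induction over the recursion in Case~2. Property (i) follows from $D_i\subseteq U_i$ outside $J$, and from the induction hypothesis on $J$. For (ii), let $C$ be connected and disjoint from $S$. If $C$ touches $D_i$, then it meets $N[U_i]$. As it avoids $N(U_i)$, it is contained in $U_i$. So if $C$ touches three of the $D_i$, then $C\subseteq J$ and $N[C]\cap D_i\subseteq J\cup Z$ for all $i$. Then $C$ touches three of the $D_i'$ in $G'$ while avoiding $S'$, contrary to the induction hypothesis.

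\smallskip\noindent\emph{Claim 2. The values of $H$ over all rounds sum to at most $8M$.}

\smallskip\noindent
Let $\Phi$ be twice the current mass minus the current value of $F$. By~\eqref{e-inv}, $F$ is at most the current mass, so $\Phi\ge0$. Initially $\Phi\le2M$. It suffices to show that each round lowers $\Phi$ by at least $H/4$.

In Case~1 the mass is unchanged, and the new value of $F$ is at least $\sum_i\lambda(T_i',U_i)=H$. So $\Phi$ drops by at least $H-F>H/4$. In Case~2, the sets $D_i$ do not touch each other and cover $Z$, so $N_{G'}(D_i')\subseteq N(D_i)\cap J$. By Lemma~\ref{l-overlap}, the mass drops by at least $2F-H$. The new value of $F$ is non-negative, so $\Phi$ drops by at least $2(2F-H)-F=3F-2H\ge H/4$. This proves Claim~2.

\smallskip
A round with $H=0$ falls under Case~2 and has $Z=\emptyset$, so it is the last one. Hence there are at most $8M+1$ rounds. Each asks at most $4H$ questions and contributes at most $H$ vertices to $S$.
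\end{proof}

The components left by deleting $k$ vertices can have mass far above $k$, since one deleted vertex may be adjacent to many of them. We deal with this by using Lemma~\ref{l-two} twice.

Fix an ordered set $Y\subseteq V(G)$. For $X\subseteq V(G)$, the \emph{groups} of $X$ are the components $D_1,\ldots,D_r$ of $G-X$ that meet $Y$, numbered in the order of their first vertices in $Y$. Define $\sigma_X(v)=\times$ for $v\in X$, $\sigma_X(v)=i$ for $v\in D_i$, and $\sigma_X(v)=0$ otherwise. A \emph{pattern} is a pair $(P,\sigma)$ with $Y\subseteq P\subseteq V(G)$ and $\sigma:P\to\{\times,0,1,\ldots,|Y|\}$. It \emph{fits} $X$ if $\sigma$ is the restriction of $\sigma_X$ to $P$ and every component of $G-P$ touches at most two groups of $X$.

\begin{lemma}\label{l-pattern}
Given $G$, $k\ge1$, and $Y$ with $|Y|\le k+1$, one can enumerate $2^{O(k)}$ patterns in time $2^{O(k)}n^{O(1)}$ and polynomial space, such that every set $X$ of at most $k$ vertices is fitted by one of them.
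\end{lemma}
\begin{proof}
Fix $X$. We describe a polynomial-time procedure that guesses $O(k)$ bits and, for correct guesses, outputs a pattern fitting $X$. The enumeration tries all guesses. It abandons any run that reaches an undefined step or exceeds the bounds valid for correct guesses.

For $x\in X$, let $\mu(x)$ be the number of groups adjacent to $x$. Given a coloring of the groups with three colors, call $x$ \emph{rainbow} if it is adjacent to groups of all three colors. For a uniformly random coloring, $x$ fails to be rainbow with probability at most $3(2/3)^{\mu(x)}$. Since $\mu\le(3/2)^\mu$ for all integers $\mu\ge0$, linearity of expectation gives a coloring with
\begin{equation}\label{e-mass}
\sum_{x\in X\text{ not rainbow}}\mu(x)\le3k .
\end{equation}
Guess the set of first vertices $y_i\in Y$ of the groups, and guess such a coloring. This takes $O(k)$ bits.

For each color, take the union of the groups of that color, rooted at their vertices $y_i$. These three sets form a rooted system of mass at most $3k$. Apply Lemma~\ref{l-two}, guessing its at most $96k$ answers, to obtain a set $S_1$ of at most $24k$ vertices. By property~(ii) for single vertices, $S_1$ contains every rainbow vertex. Guess the subset $X_1=X\cap S_1$.

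By~\eqref{e-mass}, the groups with roots $\{y_i\}$ form a rooted system of mass at most $3k$ in $G-X_1$. Apply Lemma~\ref{l-two} to it, again guessing the answers, to obtain a set $S_2$ and lists $L$. Let $P=X_1\cup S_2\cup Y$. By~(ii), every component of $G-P$ touches at most two groups. By~(i), each of the $O(k)$ vertices $v\in P\setminus X_1$ satisfies $\sigma_X(v)\in L(v)\cup\{\times,0\}$, so two more bits per vertex determine $\sigma$.
\end{proof}

We state the reduction to \csp{} for wCOC, as it will be needed again in Section~\ref{s-coc}.

\begin{lemma}\label{l-reduction}
For $k,\ell\ge1$, wCOC can be decided deterministically with $2^{O(k)}\ell^{O(1)}$ calls to \csp, each with $O(k)$ constraints and domain size $\ell+1$. Apart from these calls, the algorithm uses space polynomial in $n+k+\ell$ and time
\[
2^{O(k)}\binom{k+\ell}{k}\ell^{O(1)}+O(n+m).
\]
\end{lemma}
\begin{proof}
We first shrink the graph by one pass of the kernelization rules of~\cite{DDH}. Delete all vertices of weight zero. Every vertex $v$ with $w(N[v])>k+\ell$ belongs to every solution, so delete these vertices and subtract their weight from $k$, rejecting if $k$ becomes negative. Then delete all components of weight at most $\ell$. In terms of the original $k$, all degrees are now less than $k+\ell$. For any solution $X$, every component of $G-X$ has a neighbor in $X$. So we may reject unless at most $k+k\ell(k+\ell)$ vertices remain. This takes linear time. From now on $k$ denotes the remaining budget, which we may assume to be positive.

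We use iterative compression~\cite{RSV}: add the vertices one at a time, maintain a solution for the current induced subgraph, and reject if there is none. The previous solution together with the new vertex is a set $Y$ with $|Y|\le k+1$ and $\wcc(G-Y)\le\ell$. It suffices to find a solution, if one exists, given such a set $Y$.

Consider each pattern $(P,\sigma)$ from Lemma~\ref{l-pattern}. We call the values of $\sigma$ other than $\times$ \emph{labels}. The \emph{type} of a component $C$ of $G-P$ is the set of positive labels occurring on $N(C)$. Discard the pattern unless all of the following hold:
\begin{itemize}
\item no vertex of $Y$ has label $0$, and adjacent labeled vertices have equal labels;
\item $w(\sigma^{-1}(\times))\le k$, and $w(\sigma^{-1}(i))\le\ell$ for all $i\ge1$;
\item all types have size at most two, and at most $k$ components have a type of size two.
\end{itemize}
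A pattern fitting a solution $X$ passes these tests. In particular, a component with a type of size two must meet $X$, as it would otherwise connect two groups.

Let $C$ be a component of $G-P$. For $X_C\subseteq C$, call the components of $G[C]-X_C$ \emph{pieces}. The set $X_C$ is \emph{admissible} if $w(X_C)\le k$ and no piece is adjacent to two different labels. Its \emph{cost} is $w(X_C)$, and its \emph{load} on a label $i\ge1$ is the total weight of the pieces adjacent to label $i$. Since $Y\subseteq P$ and weights are positive, $|C|\le\ell$. So we find all admissible sets by inspecting at most $\sum_{j\le k}\binom{\ell}{j}\le\binom{k+\ell}{k}$ subsets. We store one for each combination of cost and loads. If the type of $C$ is empty, we simply take $X_C=\emptyset$.

For each non-empty type $\tau$ and each $c\in\{0,\ldots,k\}$, let $\mathcal R_{\tau,c}\subseteq\{0,\ldots,\ell\}^{\tau}$ consist of the vectors of total loads obtainable by choosing admissible sets of total cost $c$ in the components of type $\tau$. Since $|\tau|\le2$, we can compute these tables, with a witness for each entry, in time polynomial in $k+\ell$ by adding one component at a time.

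There are at most $2k+1$ non-empty types. Hence there are $2^{O(k)}$ ways of choosing integers $c_\tau\ge0$ with $\sum_\tau c_\tau\le k-w(\sigma^{-1}(\times))$. For each choice, consider the following conditions on at most $3k+1$ variables $z_{\tau,i}\in\{0,\ldots,\ell\}$, where $i\in\tau$:
\begin{equation}\label{e-system}
(z_{\tau,i})_{i\in\tau}\in\mathcal R_{\tau,c_\tau}\quad\text{for all }\tau,
\qquad
w(\sigma^{-1}(i))+\sum_{\tau\ni i}z_{\tau,i}\le\ell\quad\text{for all }i\ge1 .
\end{equation}
With an additional variable for each partial sum, this is an instance of \csp{} with $O(k)$ constraints and domain size $\ell+1$. If it is satisfiable, then $O(k\ell)$ further calls find a satisfying assignment by fixing the variables one at a time.

Suppose the pattern fits a solution $X$. As $\sigma_X$ is constant on each component of $G-X$, all sets $X\cap C$ are admissible. The vertices with label $i\ge1$ and the pieces adjacent to them lie in the group $D_i$, which has weight at most $\ell$. So \eqref{e-system} is satisfiable for the costs determined by $X$.

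Conversely, suppose \eqref{e-system} is satisfied for any retained pattern. Take witnesses $X_C$ and let $X=\sigma^{-1}(\times)\cup\bigcup_CX_C$, so that $w(X)\le k$. For $i\ge1$, let $V_i$ consist of the vertices with label $i$ and the pieces adjacent to them. Admissibility and the first test give $N(V_i)\subseteq X$, and \eqref{e-system} gives $w(V_i)\le\ell$. A component of $G-X$ that meets $Y$ lies in some $V_i$. Any other component lies in a component of $G-Y$. Hence $X$ is a solution.
\end{proof}

\begin{theorem}\label{t-vi}
For $p\ge2$, wVI can be solved deterministically in time $2^{O(p\sqrt{\log p})}+O(p(n+m))$ and space polynomial in $n+p$.
\end{theorem}
\begin{proof}
We solve wCOC for all non-negative $k,\ell$ with $k+\ell=p$, and accept if one of these instances is a yes-instance. The cases $k=0$ and $\ell=0$ take linear time. In the other cases we apply Lemma~\ref{l-reduction}, where $\binom{k+\ell}{k}\le2^p$. There are $2^{O(p)}$ calls, each with $O(p)$ constraints and domain size at most $p$. By Lemma~\ref{l-csp}, each call takes time $2^{O(p\sqrt{\log p})}$.
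\end{proof}

\section{Component Order Connectivity}\label{s-coc}

In Theorem~\ref{t-vihard}, the components had to be larger than $k$ so that merging two of them could never pay off. When $k$ and $\ell$ are bounded separately, the size of the components need only depend on the domain.

\begin{theorem}\label{t-cochard}
\csp{} reduces, in time polynomial in $q+d$, to COC with $k\le16q$ and $\ell=24d^5+9$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l-gadget} with $\ell=24W+9$.
\end{proof}

\begin{theorem}\label{t-coc}
For $k,\ell\ge2$, wCOC can be solved deterministically in time
\[
(2+\ell/k)^{O(k)}\,\ell^{O(k/\sqrt{\log k})}+O(n+m).
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l-reduction}. We have $\binom{k+\ell}{k}\le(e(1+\ell/k))^k$ and $\ell\le(1+\ell/k)^k$. So the number of calls, and the time spent outside them after the preprocessing, are both $(2+\ell/k)^{O(k)}$. If $\ell\le k^2$, then Lemma~\ref{l-csp} answers each call in time $\ell^{O(k/\sqrt{\log k})}$. If $\ell>k^2$, then $\ell<(\ell/k)^2$, and exhaustive search answers each call in time $(\ell/k)^{O(k)}$.
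\end{proof}

The dependence on the parameters is $2^{o(k\log\ell)}$ whenever $\ell\to\infty$ and $\ell\le k^{1+o(1)}$. It is $2^{O(k)}$ when $\ell\le2^{\sqrt{\log k}}$. Since $k\log(2+\ell/k)=O(k+\ell)$, it is also $2^{O(k+\ell)}$ when $\ell\ge k\sqrt{\log k}$. Our last theorem describes what is needed to do better between these two ranges. The choice $g(s)=s$ corresponds to the questions of Drange et al.

\begin{theorem}\label{t-equiv}
Let $g$ be a non-decreasing function with $g(s)\ge s$ and $g(2s)=O(g(s))$. Each of the following statements implies the next.
\begin{enumerate}[(i)]
\item \csp{} can be solved in time $2^{O(g(q+d))}$.
\item wCOC can be solved in time $2^{O(g(k+\ell))}n^{O(1)}$.
\item VI can be solved in time $2^{O(g(p))}n^{O(1)}$.
\item \csp{} can be solved in time $2^{O(g(q+d^5))}$.
\item For every time-constructible $t$ that is at least linear, every language accepted in time $t$ by a nondeterministic multitape Turing machine can be decided in deterministic time $2^{O(g(t/\log t))}$.
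\end{enumerate}
Furthermore, COC can be solved in time $2^{O(g(k))+\ell^{O(1)}}n^{O(1)}$ if and only if \csp{} can be solved in time $2^{O(g(q))+d^{O(1)}}$.
\end{theorem}
\begin{proof}
Lemma~\ref{l-reduction} shows that (i) implies (ii). Trying all $k,\ell$ with $k+\ell=p$ gives (iii), and Theorem~\ref{t-vihard} then gives (iv). The final equivalence follows from Lemma~\ref{l-reduction} and Theorem~\ref{t-cochard}.

To derive (v) from (iv), we divide the computation into blocks, as in~\cite{HPV}. Let $b=\lceil\varepsilon\log t\rceil$, where $\varepsilon>0$ depends on the machine. Divide each tape into blocks of $b$ cells and the computation into $\lceil t/b\rceil$ epochs of $b$ steps, letting the machine idle after it halts. Guess the block containing each head at the start of each epoch. A head moves by at most one block per epoch, so there are $2^{O(t/b)}$ guesses.

Introduce one variable per epoch. For both the start and the end of the epoch, it records the state and, on each tape, the contents of the guessed block and its two neighbors and the head position within them. The domain has size $d=2^{O(b)}$, which is $O(t^{1/10})$ for small $\varepsilon$. Unary constraints require that the end record can be reached from the start record in $b$ steps, that blocks recorded for the first time have their initial contents, and that the computation starts correctly and accepts. Binary constraints require that consecutive epochs agree on the state and head positions, and that each recorded block starts with the contents it had at the end of the last epoch that recorded it.

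The machine accepts if and only if one of these instances is satisfiable. Each has $q+d^5=O(t/\log t)$, so (iv) gives the stated bound.
\end{proof}

For $g(s)=s\sqrt{\log s}$, which is the exponent of Theorem~\ref{t-vi}, statement (v) has exponent $O(t/\sqrt{\log t})$. Subexponential simulations of this kind were derived from the new satisfiability algorithms by Strassle and Subercaseaux~\cite{SS}. By the same reductions, a $2^{o(p\sqrt{\log p})}n^{O(1)}$-time algorithm for VI would give the exponent $o(t/\sqrt{\log t})$, and would beat Lemma~\ref{l-csp} for $d=\lfloor q^{1/5}\rfloor$. We know of no algorithm that does either.

\section{Concluding Remarks}

Whether VI can be solved in time $2^{O(p)}n^{O(1)}$, and COC in time $2^{O(k+\ell)}n^{O(1)}$, remains open. By Theorem~\ref{t-equiv}, both would follow from a $2^{O(q+d)}$-time algorithm for \csp, and either would yield a $2^{O(q+d^5)}$-time algorithm. Can $q$ constraints of bounded arity over a domain of size $q^{O(1)}$ be solved in time $2^{O(q)}$?

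\end{document}
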